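\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{customthm}{Theorem}
\newenvironment{repthm}[1]{\renewcommand\thecustomthm{#1}\customthm}{\endcustomthm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
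\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\title{Hodge-Newton filtration over arbitrary bases\\ and for parahoric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $F$ be a finite extension of $\Q_p$, with any ramification.
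We construct the Hodge-Newton filtration of a $p$-divisible group with $\O_F$-action over an arbitrary base on which $p$ is topologically nilpotent.
The hypothesis on the Hodge polygon becomes a rank condition on the Lie algebra, and no weaker condition on the Lie algebra suffices.
We also construct the Hodge-Newton reduction of Frobenius torsors over any bounded prism, for every reductive group, every parahoric level and arbitrary weights.
This gives the filtration for $p$-divisible groups of ramified Hodge type.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $p$ be a prime and $F$ an extension of $\Q_p$ of finite degree $d$.
Consider a $p$-divisible group $H$ with an action $\iota$ of $\O_F$.
Suppose first that the base is a complete discrete valuation ring $\O_K$ of mixed characteristic with perfect residue field.
Marrama \cite[Theorem~3.9]{Ma} proved that if a break point $z=(x,y)$ of the Newton polygon of $(H,\iota)$ lies on the Hodge polygon, then $z$ comes from a sub-$p$-divisible group of $H$.
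In this paper we remove the restrictions on the base, find the optimal hypothesis, and replace $\O_F$ by an arbitrary parahoric structure.

When $F$ is ramified, the polygons of the fibres do not control the situation over a non-reduced base.
The right substitute turns out to be simple.
We say that $\Lie H$ is \emph{bounded by $z$} if, after any base change $R\to R'$, every $\O_F\otimes R'$-linear map
\[
 (\O_F\otimes_{\Z_p}R')^x\longrightarrow\Lie H\otimes_RR'
\]
has rank at most $dy$ over $R'$.
Over a field, this says that the Hodge polygon does not pass above $z$.
Over a $p$-torsion free base it can be read off from the signature, and the same inequality on the signature implies it in presence of a Pappas-Rapoport filtration (Proposition~\ref{criteria}).
For a ring $R$ which is complete with respect to an ideal $J$ containing a power of $p$, we call $(H,\iota)$ \emph{Hodge-Newton reducible at $z$} if $\Lie H$ is bounded by $z$ and $z$ is a break point of the Newton polygon at every point of $\Spec R/J$.

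\begin{repthm}{\ref{main}}
 If $(H,\iota)$ is Hodge-Newton reducible at $z=(x,y)$, then $H$ has a unique sub-$p$-divisible group $H_1$ of height $dx$ and dimension $dy$.
 It is stable under all endomorphisms of $H$.
 The Newton polygons of $H_1$ and $H/H_1$ along $\Spec R/J$, and their Hodge polygons along $\Spec R$, are the parts of those of $H$ before and after $z$.
\end{repthm}

The ring $R$ need not be Noetherian, local, reduced or flat over $\Z_p$, and $p=2$ is allowed.
The next result shows that the rank condition cannot be weakened, for any single $(H,\iota)$.

\begin{repthm}{\ref{converse}}
 Let $p$ be nilpotent in $R$ and let $z$ be a break point of the Newton polygon of $(H,\iota)$ at every point.
 Then $\Lie H$ is bounded by $z$ if and only if, after any base change, every infinitesimal deformation of $(H,\iota)$ with isomorphic Lie algebra has a sub-$p$-divisible group of height $dx$ and dimension $dy$.
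\end{repthm}

There is a similar converse over $\O_K$ (Proposition~\ref{converse-OK}).
We also determine the signatures for which the determinant condition of \cite{RZ} is enough (Proposition~\ref{det}).
For all others, the filtration exists on the flat closure of the Rapoport-Zink space but not on the whole space.

An action of $\O_F$ is a structure for the group scheme $\Res_{\O_F|\Z_p}\GL_n$.
Let now $\cG$ be a parahoric model over $\Z_p$ of any connected reductive group $G$.
We replace $p$-divisible groups by $\cG$-torsors with Frobenius over a prism, which allows arbitrary Hodge weights.
Hodge-Newton reducibility along a flag variety $X$ of $G$ is defined in \S\ref{S-prism}; it follows from the usual group-theoretic condition.

\begin{repthm}{\ref{main-G}}
 Let $\cE$ be a Frobenius $\cG$-torsor over a bounded prism $(A,I)$, Hodge-Newton reducible along $X$.
 On each piece of a decomposition of $\Spec A$ into open and closed subsets, there is a parabolic subgroup $P\in X(\Q_p)$ such that $\cE$ has a unique Frobenius-stable reduction to the closure of $P$ in $\cG$ which is compatible with the slope filtrations of the fibres.
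\end{repthm}

As an application we get the Hodge-Newton filtration of $p$-divisible groups with tensors at parahoric level, over $\O_K$ and over complete local rings with enough $\O_K$-points (Corollary~\ref{tensors}).
For tensors other than endomorphisms and polarisations, we do not treat $p$-divisible groups over more general bases, and we prove no converse.

\bigskip\noindent
We now review earlier work.
The subject begins with Katz \cite{K1}, who treated $F$-crystals in characteristic $p$.
Over an algebraically closed field, his decomposition was extended to split groups by Kottwitz \cite{Ko}, to ramified endomorphism structures by Bijakowski and Hernandez \cite{BH}, and to parahoric level by G\"ortz, He and Nie \cite{GHN}.

In mixed characteristic and for unramified $F$, the filtration is due to Mantovan and Viehmann \cite{MV} over complete Noetherian local rings, and to Shen \cite{Sh} over complete valuation rings of rank one.
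Hong \cite{Ho} treated deformations for unramified data of Hodge type; see \cite{NZ} for recent work on the cohomological side.
At hyperspecial level, Nath \cite{Na} constructs canonical parabolic reductions near the $\mu$-ordinary locus by a contraction argument.
For ramified $F$, the closest result is Marrama's theorem over $\O_K$.
Its proof, like Shen's, uses Harder-Narasimhan theory, and its key inequality was refined in \cite{BM}.

\bigskip\noindent
Our proofs do not use Harder-Narasimhan theory.
The rank condition forces \emph{every} $\O_F$-stable summand of the crystal near the expected one to be compatible with the Hodge filtration.
Lifting along nilpotent ideals is then immediate from Grothendieck-Messing theory.
In characteristic $p$, the same property turns the search for a sub-display into an equation $w=\beta(\sigma w)$, which is \'etale as in the classical theory of unit-root crystals.
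Lau's theorems \cite{La} bring us back to $p$-divisible groups.

For general $\cG$ we solve the same kind of equation on the quotient of $\cG$ by the closure of $P$.
This scheme is usually not proper.
We control it through the sections of its anticanonical bundle, which play the role of Katz's exterior powers.

\subsection*{Setup and notation}
\addcontentsline{toc}{subsection}{Setup and notation}

\begin{itemize}
 \item $F|\Q_p$ has degree $d$, ramification index $e$, uniformiser $\pi$ and maximal unramified subextension $F^\nr$.
 All rings are $\Z_p$-algebras, and $\O_F\otimes R$ means $\O_F\otimes_{\Z_p}R$.
 \item $z=(x,y)$ is a point such that $x$ and $c:=dy$ are nonnegative integers.
 \item $\kappa$ is an algebraically closed field.
 $K$ is a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$.
 \item $\sigma$ and $V$ are the Frobenius and Verschiebung of the Witt ring $W(R)$, and $I_R:=VW(R)$.
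 \item Polygons are concave and $\mu_{p^\infty}$ has slope $1$, as in \cite{Ma}.
 For $(H,\iota)$ of height $dn$ over a field of characteristic $p$, the Newton polygon is $\Newt(H,\iota)\colon t\mapsto\frac1d\Newt(H)(dt)$ on $[0,n]$.
\end{itemize}

\section{Modules with endomorphism structure}

\subsection{The Hodge polygon}

The ring $\O_F\otimes\kappa$ is a product of rings $\kappa[T]/(T^{e'})$, where $e'=1$ in characteristic $0$ and $e'=e$ in characteristic $p$.
If $j$ indexes the factors, a finite $\O_F\otimes\kappa$-module can be written as
\[
 L\cong\bigoplus_j\bigoplus_{i\ge1}\kappa[T]/(T^{a_{j,i}}),\qquad a_{j,1}\ge a_{j,2}\ge\dots\ge0.
\]
The \emph{Hodge polygon} $\Hdg(L)$ has slope $\frac1d\sum_ja_{j,i}$ on $[i-1,i]$.
In characteristic $0$ the factors correspond to the embeddings $\tau\colon F\to\kappa$.
If $r_\tau$ is the dimension of the $\tau$-part of $L$, we call $(r_\tau)_\tau$ the \emph{signature}, and
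\[
 d\Hdg(L)(x)=\sum_\tau\min\{x,r_\tau\}.
\]
The Hodge polygon of $(H,\iota)$ at a geometric point $\kappa$ of the base is that of $\Lie H\otimes\kappa$.
This is the Hodge polygon of \cite{Ma} in characteristic $0$, and the concave form of that of \cite{BH} in characteristic $p$.

\begin{lem}\label{field}
 The largest dimension of a submodule $L'\subseteq L$ generated by $x$ elements is $d\Hdg(L)(x)$.
 If $L'$ has this dimension, then $\Hdg(L')$ and $\Hdg(L/L')$ are the parts of $\Hdg(L)$ before and after the abscissa $x$.
\end{lem}

\begin{proof}
 We may work with one factor and drop $j$. We have
 \[
  \dim L'=\sum_{l\ge0}\dim(L'[T]\cap T^lL')\le\sum_{l\ge0}\dim(L'[T]\cap T^lL)
  \le\sum_{l\ge0}\min\bigl\{x,\#\{i\mid a_i>l\}\bigr\}=\sum_{i\le x}a_i,
 \]
 and the first $x$ cyclic summands attain this bound.
 If equality holds, then $L'$ has type $(a_1,\dots,a_x)$ and $L'[T]\cap T^lL'=L'[T]\cap T^lL$ for all $l$.
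 The latter implies that a Jordan basis of $L'$ extends to one of $L$.
 So $L/L'$ has type $(a_{x+1},a_{x+2},\dots)$.
\end{proof}

\subsection{The rank condition}

A map $u$ of finite projective $R$-modules has \emph{rank at most $c$} if $\bigwedge^{c+1}_Ru=0$.
If moreover $u$ has rank $c$ at every point, then its image is a direct summand of rank $c$, and its kernel commutes with base change.

\begin{dfn}
 Let $L$ be an $\O_F\otimes R$-module which is finite projective over $R$.
 We say that $L$ is \emph{bounded by $z$} if for every $R$-algebra $R'$, every $\O_F\otimes R'$-linear map $(\O_F\otimes R')^x\to L\otimes_RR'$ has rank at most $c$ over $R'$.
\end{dfn}

Locally on $\Spec R$ there is a universal such map, over a polynomial ring, and the condition says that the coefficients of its $(c+1)$-minors vanish.
Thus the condition is closed, is stable under base change, and can be tested after an injective ring homomorphism.

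Let $\tilde F$ be a Galois closure of $F$ and let $R$ be an $\O_{\tilde F}$-algebra.
Then $L=\bigoplus_\upsilon L_\upsilon$ according to the embeddings $\upsilon$ of $F^\nr$.
A \emph{Pappas-Rapoport filtration} of signature $(r_\tau)$ is an $\O_F$-stable filtration of each $L_\upsilon$ with one graded piece for each $\tau$ extending $\upsilon$, such that this piece is projective of rank $r_\tau$ and $\O_F$ acts on it through $\tau$.

\begin{prp}\label{criteria}
 The module $L$ is bounded by $z$ in each of the following cases.
 \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $R$ is reduced or $F$ is unramified, and $\Hdg(L\otimes\kappa)(x)\le y$ at all geometric points.
  \item $R$ is $p$-torsion free, and $\Hdg(L\otimes\kappa)(x)\le y$ at all geometric points of characteristic $0$.
  \item $L$ has a Pappas-Rapoport filtration with $\sum_\tau\min\{x,r_\tau\}\le c$.
 \end{enumerate}
\end{prp}

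\begin{proof}
 In case (1), the coefficients of the minors vanish at every point by Lemma~\ref{field}.
 This is enough if $R$ is reduced.
 If $F$ is unramified put $R':=R\otimes_{\Z_p}\O_F$, and in case (2) put $R':=R\otimes_{\Z_p}\tilde F$.
 Then $R\subseteq R'$ and $\O_F\otimes R'=\prod_\tau R'$.
 Over an $R'$-algebra $R''$, a map as in the definition is a direct sum of maps $R''^x\to L_\tau$, so it has rank at most $\sum_\tau\min\{x,\rk L_\tau\}\le c$.

 In case (3), locally $\pi$ acts on $L_\upsilon$ by a block triangular matrix with scalar diagonal blocks $\tau(\pi)$.
 Any matrix of this shape is killed by $\prod_{\tau|\upsilon}(T-\tau(\pi))$ and hence defines an action of $\O_F$.
 So $L$ is locally the base change of a module of signature $(r_\tau)$ over a polynomial ring over $\O_{\tilde F}$, and (2) applies.
\end{proof}

\section{\texorpdfstring{$p$}{p}-divisible groups}

In this section $p$ is nilpotent in $R$.
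A homomorphism $H_1\to H$ of $p$-divisible groups defines a \emph{sub-$p$-divisible group} if all $H_1[p^m]\to H[p^m]$ are closed immersions.
By Nakayama's lemma this can be checked on geometric fibres.
The quotient $H/H_1$ is then a $p$-divisible group.

\subsection{Crystals and displays}\label{S-crystals}

\paragraph{Crystals.}
Let $\D(H)$ be the covariant crystal of $H$ and put $M(H):=\D(H)(R)$.
The \emph{Hodge filtration} is the kernel of the surjection $M(H)\to\Lie H$.
Suppose that the kernel of $R\twoheadrightarrow R_0$ has nilpotent divided powers, for instance that it has square zero.
By \cite[V.1.6]{Me}, $p$-divisible groups over $R$ are equivalent to $p$-divisible groups $H_0$ over $R_0$ together with a direct summand of $\D(H_0)(R)$ lifting the Hodge filtration.

If $H_0$ has an $\O_F$-action and height $dn$, then $\D(H_0)(R)$ is free of rank $n$ over $\O_F\otimes R$, locally on $\Spec R$.
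Indeed, the Dieudonn\'e module of a geometric fibre is torsion free over $\O_F\otimes W(\kappa)$.
This ring is a product of discrete valuation rings which Frobenius permutes transitively, so the module is free.
Freeness of its reduction modulo $p$ descends to the residue field of the point, and a basis there lifts to a basis in a neighbourhood.

\paragraph{Displays.}
Assume $pR=0$.
A \emph{display} \cite{Zi} is a quadruple $(P,Q,\phi,\phi_1)$ as follows.
The $W(R)$-module $P$ is finite projective, and $Q=I_RT\oplus T'$ for some decomposition $P=T\oplus T'$.
The maps $\phi\colon P\to P$ and $\phi_1\colon Q\to P$ are $\sigma$-linear, $\phi_1(V(a)m)=a\phi(m)$, and $\phi_1(Q)$ generates $P$.
It follows that $\phi=p\phi_1$ on $Q$.
We use the following results of Lau \cite[\S2.2, Theorems~B and~C]{La}.
\begin{enumerate}[label=(L\arabic*)]
 \item There is an additive functor $\Phi$ from $p$-divisible groups to displays, compatible with base change, with $P/Q=\Lie H$.
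 Over a perfect field it is the covariant Dieudonn\'e equivalence.
 \item A display whose geometric fibres correspond to connected groups is of the form $\Phi(H)$.
 \item The functor $\Phi$ induces compatible functors $\Phi_m$ from truncated Barsotti-Tate groups of level $m$ to truncated displays.
 The map $\underline{\mathrm{Aut}}(H[p^m])\to\underline{\mathrm{Aut}}(\Phi_m(H[p^m]))$ is a torsor under a finite flat group scheme.
\end{enumerate}

\begin{lem}\label{hom-lift}
 Every morphism $j\colon\Phi(H_1)\to\Phi(H)$ comes from a homomorphism $H_1\to H$ after a faithfully flat extension of $R$.
\end{lem}

\begin{proof}
 As in \cite[\S2.2]{La}, encode $j$ in the automorphism $g=\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$ of $\Phi(H_1\times H)$.
 By (L3), the automorphisms of $(H_1\times H)[p^m]$ which induce the truncation of $g$ are represented by a faithfully flat $R$-algebra $R_m$.
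 The algebra $\varinjlim R_m$ is faithfully flat, and over it $g$ comes from an automorphism of $H_1\times H$.
 Take its lower left entry.
\end{proof}

\subsection{Slope subgroups}

Recall that reduction modulo a nilpotent ideal is injective on homomorphisms of $p$-divisible groups \cite[Lemma~1.1.3]{K2}.
We refer to this as \emph{rigidity}.
It fails for the nilradical of a general ring, so the next lemma needs an argument.

\begin{lem}\label{hom-zero}
 Let $H'$ and $H''$ be $p$-divisible groups over $R$.
 If at every point all slopes of $H'$ are greater than all slopes of $H''$, then $\Hom(H',H'')=0$.
\end{lem}

\begin{proof}
 By rigidity we may assume $pR=0$. Let $f\colon H'\to H''$.
 For positive integers $N,a,b$ with $a+b>N$, consider the condition that the iterated Frobenius $\Fr^N$ of $H'$ kill the $p^a$-torsion and the iterated Verschiebung $\Ver^N$ of $H''$ kill the $p^b$-torsion.
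 It is defined by a finitely generated ideal.
 Modulo this ideal we can write $\Fr^N=p^a\alpha$ on $H'$ and $\Ver^N=p^b\alpha'$ on $H''$.
 From $p^Nf=\Ver^N\circ f^{(p^N)}\circ\Fr^N$ we get
 \[
  f=p^{a+b-N}\alpha'\circ f^{(p^N)}\circ\alpha.
 \]
 Hence $f$ is divisible by every power of $p$, and so vanishes, modulo this ideal.

 At a given point, let $\lambda'$ be the least slope of $H'$ and $\lambda''<\lambda'$ the greatest slope of $H''$.
 For a constant $C$ and large $N$, the point satisfies the condition with $a=\lfloor N\lambda'\rfloor-C$ and $b=\lfloor N(1-\lambda'')\rfloor-C$.
 Since the constructible topology is compact, finitely many of our ideals $I_1,\dots,I_r$ have zero sets covering $\Spec R$.
 Their product is finitely generated and nil, hence nilpotent, and so $\bigcap I_i$ is nilpotent.
 As $f$ vanishes modulo $\bigcap I_i$, rigidity gives $f=0$.
\end{proof}

Suppose that $z$ is a break point of the Newton polygon of $(H,\iota)$ at every point.
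A \emph{slope subgroup at $z$} is a sub-$p$-divisible group $H_1\subseteq H$ of height $dx$ and dimension $c$.
In each fibre, the only sub-isocrystal with these invariants is the sum of the isoclinic parts before $z$.
So over a perfect field there is exactly one slope subgroup, and in general the slopes of $H_1$ are greater than those of $H/H_1$.

\begin{cor}\label{unique}
 There is at most one slope subgroup at $z$, and it is stable under all endomorphisms of $H$.
 If it exists locally for the fpqc topology, then it exists.
\end{cor}

\begin{proof}
 For slope subgroups $H_1$ and $H_1'$ we have $\Hom(H_1,H/H_1')=0$.
 This gives the first two claims.
 The last one follows from uniqueness by descent of closed subschemes.
\end{proof}

\subsection{An equation involving Frobenius}

The following lemma will be used in both existence proofs.
Assume $pR=0$.
Let $Y$ be a smooth affine $\Z_p$-scheme, $Y'\subseteq Y_{W(R)}$ a principal open subset and $\beta\colon Y'\to Y_{W(R)}$ a $W(R)$-morphism.
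For an $R$-algebra $R'$ and $1\le m\le\infty$, with $W_\infty=W$, put
\[
 Z_m(R'):=\bigl\{w\in Y(W_m(R'))\bigm|\sigma w\in Y'(W_m(R')),\ w=\beta(\sigma w)\bigr\}.
\]

\begin{lem}\label{etale}
 Suppose that $Z_\infty(\kappa)$ has at most one element for every geometric point $R\to\kappa$.
 Then all the $Z_m$ are represented by one and the same open subscheme of $\Spec R$.
\end{lem}

\begin{proof}
 Let $m$ be finite.
 Writing the equations in Witt coordinates shows that $Z_m$ is an affine $R$-scheme of finite presentation.
 Let $\mathfrak a\subseteq R'$ have square zero and let $w\in Z_m(R'/\mathfrak a)$.
 Since $Y$ is smooth, $w$ has a lift $\tilde w\in Y(W_m(R'))$.
 Since $\sigma$ kills $W_m(\mathfrak a)$, the point $\sigma\tilde w$ does not depend on the lift.
 So $\beta(\sigma\tilde w)$ is the unique lift of $w$ to $Z_m(R')$, and $Z_m$ is \'etale.

 The lifts of $w\in Z_m(\kappa)$ to $Y(W_{m+1}(\kappa))$ form a torsor under a tangent space $\kappa^r$.
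 On it, the equation of $Z_{m+1}$ reads $\epsilon-C\epsilon^{(p)}=a$ for a matrix $C$ and a vector $a$.
 The left side is an \'etale, hence surjective, endomorphism of $\mathbb G_a^r$.
 Therefore $Z_\infty(\kappa)\to Z_m(\kappa)$ is onto.
 Thus $Z_m\to\Spec R$ is \'etale and universally injective, that is, an open immersion, and its image does not depend on $m$.
 Finally $Z_\infty=\varprojlim Z_m$.
\end{proof}

\section{Hodge-Newton filtration}

\subsection{Hodge-Newton reducible \texorpdfstring{$p$}{p}-divisible groups}

Let $R$ be a ring and $J$ an ideal containing a power of $p$, with $R=\varprojlim R/J^i$.
Finite projective modules over $R$, and hence $p$-divisible groups and their sub-$p$-divisible groups, are the same as compatible systems of such objects over the rings $R/J^i$.
We define $\Lie H$ and $M(H)$ by passing to the limit.

\begin{dfn}
 A $p$-divisible group $(H,\iota)$ with $\O_F$-action over $R$ is \emph{Hodge-Newton reducible at $z$} if $\Lie H$ is bounded by $z$ and $z$ is a break point of the Newton polygon at every point of $\Spec R/J$.
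\end{dfn}

For $R=\O_K$ and $J=(p)$ this is the definition of \cite{Ma}, by Lemma~\ref{field}, Proposition~\ref{criteria} and the inequality $\Newt\le\Hdg$.

\begin{thm}\label{main}
 Let $(H,\iota)$ be Hodge-Newton reducible at $z=(x,y)$.
 Then $H$ has a unique sub-$p$-divisible group $H_1$ of height $dx$ and dimension $dy$, and $H_1$ is stable under all endomorphisms of $H$.
 At every geometric point of $\Spec R/J$ \textup{(}resp.\ of $\Spec R$\textup{)}, the Newton \textup{(}resp.\ Hodge\textup{)} polygons of $(H_1,\iota)$ and $(H/H_1,\iota)$ are the parts of that of $(H,\iota)$ before and after $z$, the latter translated to the origin.
\end{thm}

\begin{proof}
 \emph{Step 1: a sub-display in characteristic $p$.}
 Assume $pR=0$ and $J=0$.
 By Corollary~\ref{unique} we may work fpqc-locally.
 Every ring has a faithfully flat extension which is absolutely integrally closed \cite[Tag~0DCR]{St}.
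 So it is enough to construct $H_1$ near a closed point $s$ whose residue field $k(s)$ is algebraically closed.

 Let $(P,Q,\phi,\phi_1)=\Phi(H)$, with $P=T\oplus T'$ as in \S\ref{S-crystals}.
 Let $N_s\subseteq P_s$ be the Dieudonn\'e module of the slope subgroup of $H_s$.
 Both $N_s$ and $P_s/N_s$ are free over $\O_F\otimes W(k(s))$.
 Choose a basis of $P_s$ whose first $x$ vectors span $N_s$, and lift it to $P$.
 A Witt vector is a unit as soon as its image in $R$ is.
 So, after shrinking $\Spec R$ around $s$, the modules $T$ and $T'$ are free and the lifted vectors give an identification
 \[
  P=(\O_F^x\oplus\O_F^{n-x})\otimes_{\Z_p}W(R).
 \]
 Let $Y=\Spec\Z_p[t]$, with $t=(t_1,\dots,t_r)$, be the affine space attached to the $\Z_p$-module $\Hom_{\O_F}(\O_F^x,\O_F^{n-x})$.
 For an $R$-algebra $R'$ and $w\in Y(W(R'))$, let $N_w\subseteq P_{R'}$ be the graph of $w$.

 Write the embedding of the universal graph as a matrix over $W(R)[t]$ with $dx$ columns, using a basis of $T$ followed by a basis of $T'$ on the target.
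 Modulo $I_R$, the rows belonging to $T$ describe an $\O_F$-linear map $(\O_F\otimes R[t])^x\to\Lie H\otimes R[t]$.
 Because $\Lie H$ is bounded by $z$, the $(c+1)$-minors of these rows lie in $I_R[t]$.
 At $s$ and $t=0$ this map has rank $c$.
 After permuting the columns and the basis of $T$, the upper left $c\times c$ block $\alpha$ therefore has a determinant $\delta$ such that $\delta(0)$ does not vanish at $s$.
 Let $\alpha'$ be the rest of the first $c$ rows.
 Multiplying on the right by $\left(\begin{smallmatrix}1&-\adj(\alpha)\alpha'\\0&\delta\end{smallmatrix}\right)$ gives a matrix
 \[
  \begin{pmatrix}A&B\\C&D\end{pmatrix},
 \]
 whose rows are divided according to $T\oplus T'$ and where $A$ has $c$ columns.
 Each entry of $B$ is zero or one of the above minors.
 So $B=\sum_\nu V(B_\nu)t^\nu$, and we put $\dot B:=\sum_\nu B_\nu t^\nu$.
 The rule $V(a)b=V(a\sigma(b))$ gives
 \begin{equation}\label{eq-B}
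  B(w)=V\bigl(\dot B(\sigma w)\bigr).
 \end{equation}

 Suppose that $\delta(w)$ is a unit.
 Then the columns $v_1,\dots,v_{dx}$ of our matrix at $w$ form a basis of $N_w$.
 The first $c$ of them map to a basis of a direct summand of $\Lie H\otimes R'$, and the others lie in $Q_{R'}$. Hence
 \begin{equation}\label{eq-normal}
  N_w\cap Q_{R'}=\bigoplus_{i\le c}I_{R'}v_i\oplus\bigoplus_{i>c}W(R')v_i.
 \end{equation}
 Let $N_w^+$ be the submodule generated by $\phi_1(N_w\cap Q_{R'})$; it is $\O_F$-stable.
 It is generated by the $\phi(v_i)$ for $i\le c$ and the $\phi_1(v_i)$ for $i>c$.
 By \eqref{eq-B}, these are the columns, at $t=\sigma w$, of the polynomial matrix
 \[
  \begin{pmatrix}U\\U'\end{pmatrix}:=\Psi\begin{pmatrix}A^\sigma&\dot B\\pC^\sigma&D^\sigma\end{pmatrix}.
 \]
 Here the exponent $\sigma$ acts on the coefficients, $\Psi$ is the matrix of $\phi|_T\oplus\phi_1|_{T'}$, and the rows on the left are divided according to $\O_F^x\oplus\O_F^{n-x}$.

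 Let $Y'\subseteq Y_{W(R)}$ be the locus where $\delta^\sigma\det U$ is invertible.
 Choose a $\Z_p$-linear retraction $\rho$ of $\Hom_{\Z_p}(\O_F^x,\O_F^{n-x})$ onto the $\O_F$-linear maps, and put $\beta:=\rho(U'U^{-1})\colon Y'\to Y_{W(R)}$.
 If $\sigma w$ lies in $Y'$, then $\delta(w)$ is a unit and $N_w^+$ is the graph of $(U'U^{-1})(\sigma w)$.
 This map is $\O_F$-linear because $N_w^+$ is $\O_F$-stable. Therefore
 \[
  N_w^+=N_{\beta(\sigma w)}.
 \]
 So for $w\in Z_\infty(R')$, in the notation of Lemma~\ref{etale}, the summand $N_w$ with the submodule \eqref{eq-normal} is a display of height $dx$ and dimension $c$.
 Over a geometric point it must be the display of the slope subgroup, so $Z_\infty(\kappa)$ has at most one element.
 Moreover $0\in Z_\infty(k(s))$, because $N_0=N_s=N_0^+$ there.
 By Lemma~\ref{etale}, after shrinking $\Spec R$ around $s$ there is an element $w\in Z_\infty(R)$.

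 \emph{Step 2: the subgroup in characteristic $p$.}
 The fibres of the display $N_w$ have only slopes which come before a break point.
 These are positive, so $N_w=\Phi(H_1)$ for some $H_1$ by (L2).
 By Lemma~\ref{hom-lift}, after a faithfully flat extension the inclusion $N_w\subseteq P$ comes from a homomorphism $H_1\to H$.
 On geometric fibres this is the inclusion of the slope subgroup, so $H_1$ is a slope subgroup of $H$.

 \emph{Step 3: nilpotent thickenings.}
 Let $p$ be nilpotent in $R$, let $R\twoheadrightarrow R_0$ have kernel of square zero, and suppose that $H_0:=H_{R_0}$ has a slope subgroup $H_{1,0}$.
 It is $\O_F$-stable, so $M_1:=\D(H_{1,0})(R)$ is locally free of rank $x$ over $\O_F\otimes R$.
 By hypothesis, the composite
 \[
  u\colon M_1\longrightarrow\D(H_0)(R)=M(H)\longrightarrow\Lie H
 \]
 has rank at most $c$.
 Over $R_0$ it is the surjection onto the direct summand $\Lie H_{1,0}$, so it has rank $c$ at every point.
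 Hence $\ker u$ is a direct summand of $M_1$ which lifts the Hodge filtration of $H_{1,0}$.
 It maps into the Hodge filtration of $H$.
 Grothendieck-Messing theory gives a lift $H_1\to H$ of $H_{1,0}\to H_0$, and this is a slope subgroup.

 \emph{Step 4: conclusion.}
 By the previous steps, $H$ has a slope subgroup over each $R/J^i$.
 These are compatible by Corollary~\ref{unique} and define $H_1$ over $R$.
 The same corollary gives uniqueness and stability.
 The claim on Newton polygons holds for any slope subgroup.
 Finally, $\Lie H_1$ is a direct summand of $\Lie H$ as an $R$-module, and locally it is generated by $x$ elements over $\O_F\otimes R$.
 Indeed, this holds at the maximal ideals, which all contain $J$.
 So at any geometric point of $\Spec R$, it gives a submodule generated by $x$ elements whose dimension $c$ is the largest possible.
 Lemma~\ref{field} gives the claim on Hodge polygons.
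\end{proof}

\begin{rmk}\label{rmk-RZ}
 By uniqueness, $H_1$ commutes with base change and the theorem holds over formal schemes.
 Consider a Rapoport-Zink space \cite{RZ} of $p$-divisible groups with $\O_F$-action, possibly with further structure, whose Newton polygon has a break point on the Hodge polygon of the signature.
 By Proposition~\ref{criteria}, the universal group has a Hodge-Newton filtration over the $\Z_p$-flat closure, and also over the space of Pappas-Rapoport filtrations.
\end{rmk}

\subsection{The converse}

\begin{thm}\label{converse}
 Let $p$ be nilpotent in $R$ and let $z$ be a break point of the Newton polygon of $(H,\iota)$ at every point.
 The following are equivalent.
 \begin{enumerate}[label=\textup{(\roman*)}]
  \item $\Lie H$ is bounded by $z$.
  \item Let $R'$ be an $R$-algebra, $\mathfrak a\subseteq R'$ a nilpotent ideal and $(H',\iota')$ a deformation of $(H,\iota)_{R'/\mathfrak a}$ to $R'$.
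  If $\Lie H'\cong\Lie H\otimes_RR'$ as $\O_F\otimes R'$-modules, then $H'$ has a slope subgroup at $z$.
 \end{enumerate}
\end{thm}

\begin{proof}
 Theorem~\ref{main} shows that (i) implies (ii).
 Assume (ii). Then $H$ itself has a slope subgroup $H_1$.
 Since (i) is local, we may assume that $M:=M(H)$ has an $\O_F\otimes R$-basis whose first $x$ vectors span $M_1:=M(H_1)$.
 Let $\Fil\subseteq M$ be the Hodge filtration.
 Let $b_1,\dots,b_r$ be an $R$-basis of $\End_{\O_F\otimes R}(M)$, and put $\gamma:=1+\sum t_ib_i$ and $R_j:=R[t]/(t)^j$.

 We construct compatible deformations $(H^{(j)},\iota)$ of $(H,\iota)$ to $R_j$, with slope subgroups $H_1^{(j)}$ and $\O_F$-linear isomorphisms
 \[
  M(H^{(j)})\cong M\otimes R_j
 \]
 which carry $M(H_1^{(j)})$ to $M_1\otimes R_j$ and the Hodge filtration to $\gamma^{-1}(\Fil\otimes R_j)$.
 Start with $H^{(1)}=H$.
 Given $H^{(j)}$, lift the basis to $\D(H^{(j)})(R_{j+1})$, choosing the first $x$ vectors in $\D(H_1^{(j)})(R_{j+1})$.
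 This identifies the two modules with $M\otimes R_{j+1}$ and $M_1\otimes R_{j+1}$.
 The $\O_F$-stable summand $\gamma^{-1}(\Fil\otimes R_{j+1})$ defines $(H^{(j+1)},\iota)$, and $\gamma$ identifies its Lie algebra with $\Lie H\otimes R_{j+1}$.
 By (ii) it has a slope subgroup.
 This lifts $H_1^{(j)}$ by uniqueness, so its module is $M_1\otimes R_{j+1}$, as required.

 Now consider the map
 \[
  M_1\otimes R[t]\xrightarrow{\ \gamma\ }M\otimes R[t]\longrightarrow\Lie H\otimes R[t].
 \]
 Over $R_j$ it factors through $\Lie H_1^{(j)}$, so it has rank at most $c$.
 As this holds for all $j$, it has rank at most $c$ over $R[t]$.
 Every $\O_F\otimes R'$-linear map $M_1\otimes R'\to\Lie H\otimes R'$ is a specialisation of it. This proves (i).
\end{proof}

Over $\O_K$, the obstruction is visible without leaving the base ring.

\begin{prp}\label{converse-OK}
 Let $(H,\iota)$ be defined over $\O_K$, and let $z$ be a break point of its Newton polygon which does not lie on the Hodge polygon of $\Lie H\otimes\bar K$.
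 For every $i\ge2$ there is $(H',\iota')$ over $\O_K$, congruent to $(H,\iota)$ modulo $p^i$ and with $\Lie H'\cong\Lie H$ over $\O_F\otimes\O_K$, which has no sub-$p$-divisible group of height $dx$ and dimension $dy$.
\end{prp}

\begin{proof}
 If $H$ has no slope subgroup modulo $p^i$, take $H'=H$.
 Otherwise, evaluate the crystal of this subgroup on the thickenings $\O_K/p^N\to\O_K/p^i$, whose divided powers are nilpotent.
 In the limit we get a free $\O_F\otimes\O_K$-summand $M_1$ of $M:=M(H)$ of rank $x$.
 The Hodge polygon passes strictly above $z$.
 By Lemma~\ref{field}, the elements $\gamma\in\End_{\O_F\otimes\O_K}(M)\otimes K$ for which $\gamma M_1$ spans a subspace of dimension greater than $c$ in $\Lie H\otimes K$ form a nonempty Zariski open set.
 This set contains an integral $\gamma\equiv1\bmod p^i$.
 Let $H'$ be the lift of $H\bmod p^i$ with Hodge filtration $\gamma^{-1}\Fil$.
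 A subgroup as in the statement would have module $M_1$, so $M_1\to\Lie H'$ would have rank $c$.
 This contradicts the choice of $\gamma$.
\end{proof}

\subsection{The determinant condition}

Assume that $K$ contains a Galois closure of $F$.
Let $(H,\iota)$ over $\O_K$ be Hodge-Newton reducible at $z$, with signature $(r_\tau)$.
Over an $\O_K$-algebra, the \emph{determinant condition} asks that $\det(\sum t_i\iota(a_i))=\prod_\tau(\sum t_i\tau(a_i))^{r_\tau}$ on the Lie algebra, where $(a_i)$ is a $\Z_p$-basis of $\O_F$.

\begin{prp}\label{det}
 The following are equivalent.
 \begin{enumerate}[label=\textup{(\roman*)}]
  \item Every deformation of $(H_k,\iota)$ to an Artinian local $\O_K$-algebra which satisfies the determinant condition has a slope subgroup at $z$.
  \item There are no embeddings $\tau,\tau'$ which agree on $F^\nr$ and satisfy $r_\tau<x<r_{\tau'}$.
 \end{enumerate}
\end{prp}

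\begin{proof}
 For any deformation, the $\upsilon$-part of a map from $(\O_F\otimes R')^x$ to the Lie algebra has rank at most $\min\{ex,\sum_{\tau|\upsilon}r_\tau\}$.
 Under (ii) this equals $\sum_{\tau|\upsilon}\min\{x,r_\tau\}$.
 So the Lie algebra is bounded by $z$, and (i) follows from Theorem~\ref{main}.

 Suppose that (ii) fails for two embeddings above $\upsilon$, and put $H_2:=H/H_1$.
 The filtration splits equivariantly over $k$, so that $H_k=H_{1,k}\times H_{2,k}$; this is the Hodge-Newton decomposition of \cite{BH}, see \cite[\S3.5]{Ma}.
 Write $M_i:=M(H_{i,k})$ and $L_i:=\Lie H_{i,k}=M_i/\Fil_i$.
 The signature of $H_1$ is $(\min\{x,r_\tau\})_\tau$, so
 \[
  \dim\Fil_{1,\upsilon}=\sum_{\tau|\upsilon}\max\{x-r_\tau,0\}>0,\qquad
  \dim L_{2,\upsilon}=\sum_{\tau|\upsilon}\max\{r_\tau-x,0\}>0.
 \]
 Both are modules over the local ring $k[T]/(T^e)$.
 Hence there is a nonzero $\O_F\otimes k$-linear map $f\colon\Fil_1\to L_2$.
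 Lift it to a $k$-linear map $\tilde f\colon\Fil_1\to M_2$.
 The submodule generated by $\Fil_2$ and the vectors $v+\epsilon\tilde f(v)$, for $v\in\Fil_1$, is an $\O_F$-stable lift of the Hodge filtration to $k[\epsilon]/(\epsilon^2)$.
 The Lie algebra $L'$ of the corresponding deformation is an extension of $L_1[\epsilon]$ by $L_2[\epsilon]$, so the determinant condition holds.
 The image of $M_1[\epsilon]$ in $L'$ surjects onto $L_1[\epsilon]$ and contains $\epsilon f(\Fil_1)\ne0$, so its dimension over $k$ exceeds $2c$.
 If there were a slope subgroup, this image would be its Lie algebra, of dimension $2c$.
\end{proof}

\begin{ex}
 Let $F$ be totally ramified of degree $3$.
 Let $H$ be a product of two groups of height $3$ with signatures $(1,1,0)$ and $(1,0,0)$.
 The Newton and Hodge polygons both have slopes $2/3$ and $1/3$, and $(r_\tau)=(2,1,0)$.
 Condition (ii) fails for $x=1$.
 So the filtration of Remark~\ref{rmk-RZ} does not extend from the flat closure to the whole Rapoport-Zink space.
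\end{ex}

\subsection{The polarised case}

\begin{cor}
 In Theorem~\ref{main}, suppose that $H$ has height $dn$ with $2x\le n$, and let $\lambda\colon H\to H^\vee$ be an antisymmetric isomorphism.
 Then $H_1':=\lambda^{-1}((H/H_1)^\vee)$ contains $H_1$ and is stable under all endomorphisms of $H$.
 Moreover, $\lambda$ induces an isomorphism $H/H_1'\cong H_1^\vee$ and an antisymmetric isomorphism of $H_1'/H_1$ with its dual.
\end{cor}

\begin{proof}
 Duality replaces a slope $a$ by $1-a$.
 So $H_1'$ carries the $d(n-x)$ greatest slopes of $H$, and it is the slope subgroup at the break point with abscissa $n-x$.
 Lemma~\ref{hom-zero}, applied over each $R/J^i$, gives its stability and shows that $H_1\to H/H_1'$ vanishes.
 The remaining claims hold because $H_1$ and $H_1'$ are each other's orthogonal for $\lambda$.
\end{proof}

\section{Parahoric structures}

Let $G$ be a connected reductive group over $\Q_p$ and $\cG$ a parahoric model over $\Z_p$, so that $\cG$ is smooth and affine with connected fibres.
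Representations of $\cG$ are on finite free $\Z_p$-modules.
Let $X$ be the variety of parabolic subgroups of $G$ of a fixed type defined over $\Q_p$.
Its anticanonical bundle $\cL$ is very ample, and $V_m:=H^0(X,\cL^m)^\vee$ is an absolutely irreducible representation of $G$ for $m\ge1$.
We identify a point $q$ of $X$ with the line $\cL_q^{-1}\subseteq V_1$.
A section of $\cL^m$ is then a homogeneous function of degree $m$ on the cone over $X$.

\subsection{Integral models of flag varieties}\label{S-flag}

Let $\O$ be $\Z_p$ or $W(\kappa)$, with $\kappa$ of characteristic $p$.
Let $q\in X(\O[1/p])$ correspond to the parabolic subgroup $P$, and let $\cP$ be the closure of $P$ in $\cG_\O$.
By the Iwasawa decomposition, $P$ contains a maximal split torus whose apartment contains the facet of $\cG_\O$.
So $P$ is defined by a cocharacter which extends to $\cG_\O$, and $\cP$ is smooth with connected fibres \cite[Proposition~2.1.8]{CGP}.

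The quotient $\cX:=\cG_\O/\cP$ is a scheme \cite[Th\'eor\`eme~4.C]{Ana}.
It is smooth and separated, with generic fibre $X$ and irreducible special fibre.
Since $\cP$-torsors over $\O$ are trivial, $\cX(\O)=\cG(\O)q$.
We extend $\cL$ as the anticanonical bundle of $\cX$, which is $\cG$-equivariant, and put $\Sigma_m:=H^0(\cX,\cL^m)$.
Let $v$ generate $\cL^{-1}$ along the section $q$.
As $\cG_\O\to\cX$ is faithfully flat,
\begin{equation}\label{eq-Sigma}
 \Sigma_m=\bigl\{f\in V_m^\vee\otimes\O[1/p]\bigm|\text{the function }g\mapsto f(gv)\text{ is regular on }\cG_\O\bigr\}.
\end{equation}
This is the unit ball for the norm given by the order of vanishing along the special fibre.
So it is a $\cG_\O$-stable lattice.
For $f\in\Sigma_m$ let $\cX_f$ be the locus where $f$ does not vanish.
Its ring of functions is $\bigcup_jf^{-j}\Sigma_{jm}$.
The next lemma is in the spirit of Raynaud's work on homogeneous spaces \cite{Ra}.

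\begin{lem}\label{affine}
 There are $m\ge1$ and $f\in\Sigma_m\setminus p\Sigma_m$ such that $\cX_f$ is affine.
\end{lem}

\begin{proof}
 Let $\cU\subseteq\cX$ be an affine open which meets the special fibre.
 Since $\cL$ is ample on $X$, some $\cL^m$ has a nonzero section $f$ on $X$ vanishing on $X\setminus\cU$.
 Scale it to lie in $\Sigma_m\setminus p\Sigma_m$.
 Then $\cX_f\cap\cU$ is affine and its complement in $\cX_f$ has codimension at least two.
 In a normal separated Noetherian scheme, the complement of a dense affine open has pure codimension one.
 So this complement is empty.
\end{proof}

\subsection{Hodge-Newton reducible torsors}\label{S-prism}

Let $(A,I)$ be a bounded prism \cite{BS}, with Frobenius $\phi$, and put $J:=(p,I)$.
Then $A$ is $J$-adically complete, $I$ is invertible and $\phi(J)\subseteq J$.
The $J$-adic completion of an \'etale $A$-algebra is again a bounded prism \cite[Lemmas~2.18 and~3.7]{BS}; this is what \emph{\'etale locally} refers to below.
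The projection $A\to A/J$ lifts canonically to a Frobenius-equivariant map $A\to W(A/J)$.
So a \emph{geometric point} $A/J\to\kappa$ gives a map $A\to W(\kappa)$, and $IW(\kappa)=(p)$.

A \emph{Frobenius $\cG$-torsor} is a $\cG$-torsor $\cE$ over $A$ with an isomorphism $\phi^*\cE[1/I]\cong\cE[1/I]$.
For a representation $\Lambda$ of $\cG$ we write $\cE(\Lambda)$ for the associated $A$-module.
If $\cE$ is trivialised and $I=(\xi)$, the Frobenius is $b\phi$ for some $b\in\cG(A[1/\xi])$.

\begin{dfn}
 We say that $\cE$ is \emph{Hodge-Newton reducible along $X$} if the following hold for some integer $h$.
 \begin{itemize}
  \item[(H)] If $\Lambda[1/p]$ is a sum of copies of $V_m$, with $m\ge1$, then Frobenius maps $\cE(\Lambda)$ into $I^{-mh}\cE(\Lambda)$.
  \item[(N)] At every geometric point, the Dieudonn\'e-Manin slope $-h$ occurs with multiplicity one in the isocrystal attached to $V_1$.
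 \end{itemize}
\end{dfn}

By (H), the slope in (N) is the least one.
The slope grading comes from a rational cocharacter of $G$, and an extremal weight space of a cocharacter contains a highest weight line.
So, after trivialising $\cE$ over $W(\kappa)$, the line of slope $-h$ is a point of $X(W(\kappa)[1/p])$.
We call it the \emph{slope point}.

\paragraph{Comparison with the usual condition.}
Fix a Borel pair of $G_{\bar\Q_p}$ and let $\Theta$ be the set of simple roots of the Levi subgroup corresponding to $X$.
Let $\mu$ be a dominant cocharacter with Galois average $\bar\mu$, and $\nu$ a dominant rational cocharacter.
The pair $(\nu,\mu)$ is \emph{Hodge-Newton decomposable} for $\Theta$ if $\langle\alpha,\nu\rangle>0$ for all simple roots $\alpha\notin\Theta$ and $\bar\mu-\nu$ is a combination of the coroots of $\Theta$ (cf.\ \cite{GHN}).

Assume this, and let $\cE$ have Newton point $\nu$ at all geometric points, normalised so that a weight $\omega$ gives the Dieudonn\'e-Manin slope $-\langle\omega,\nu\rangle$.
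Assume also that $\cE$ is \emph{bounded by $\mu$}: on each $\cE(\Lambda)$, the order of the pole of Frobenius along $I$ is at most the greatest weight of $\mu$ on $\Lambda$.
Then $\cE$ is Hodge-Newton reducible along $X$.
Indeed, $V_m$ has highest weight $m\chi$, where $\chi$ is the sum of the positive roots outside the span of $\Theta$.
The character $\chi$ is Galois invariant and kills the coroots of $\Theta$, so
\[
 h:=\langle\chi,\mu\rangle=\langle\chi,\bar\mu\rangle=\langle\chi,\nu\rangle.
\]
Condition (H) is clear.
Every other weight of $V_1$ is obtained from $\chi$ by subtracting simple roots, at least one of which is not in $\Theta$. This gives (N).

\bigskip\noindent
Let $P\in X(\Q_p)$, with closure $\cP$ in $\cG$.
A \emph{Hodge-Newton reduction} of $\cE$ to $\cP$ is a section of $\cE/\cP$ over $A$ which is fixed by Frobenius over $A[1/I]$ and induces the slope point at every geometric point.

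\begin{thm}\label{main-G}
 Let $\cE$ be a Frobenius $\cG$-torsor over a bounded prism $(A,I)$, Hodge-Newton reducible along $X$.
 Then $\Spec A$ is a finite disjoint union of nonempty open subsets, on each of which $\cE$ has a Hodge-Newton reduction to $\cP$ for some $P\in X(\Q_p)$.
 On each of them $P$ is unique up to $\cG(\Z_p)$-conjugacy, and for given $P$ the reduction is unique.
\end{thm}

\begin{proof}
 \emph{Step 1: geometric points.}
 Let $A=W:=W(\kappa)$, trivialise $\cE$ and let $q$ be the slope point.
 We claim that $\cG(W)q$ contains a point of $X(\Q_p)$.
 A statement of this kind underlies the decomposition in \cite{GHN}; we deduce it here from (H).

 Form $\cX$, $v$ and $\Sigma_m$ over $W$ from the point $q$.
 We have $p^hb\sigma(v)=av$ with $a\in W^\times$.
 Let $C_m$ be the lattice of those regular functions on $\cG$ which are sums of matrix coefficients of $V_m$.
 Under right translation, $C_m[1/p]$ is a sum of copies of $V_m$.
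 If $f\in\sigma(\Sigma_m)$, then $g\mapsto f(g\sigma(v))$ lies in $C_m\otimes W$ by \eqref{eq-Sigma}.
 By (H) for $C_m$, so does
 \[
  g\longmapsto p^{mh}f(gb\sigma(v))=a^mf(gv).
 \]
 Thus $\sigma(\Sigma_m)\subseteq\Sigma_m$.
 The two lattices have the same covolume with respect to a $\Q_p$-basis of $V_m^\vee$, so they are equal, for all $m$.

 Take $f$ as in Lemma~\ref{affine}.
 Since $f\in\sigma(\Sigma_m)\setminus p\sigma(\Sigma_m)$ and $\cG$ is smooth, there is $g\in\cG(W)$ such that $f(g\sigma(v))$ is a unit.
 Then every function $f'/f^j$ with $f'\in\Sigma_{jm}=\sigma(\Sigma_{jm})$ is integral at $g\sigma(q)$.
 As $\cX_f$ is affine, $g\sigma(q)\in\cX(W)=\cG(W)q$.
 So $\sigma(q)=g_1q$ with $g_1\in\cG(W)$.
 By Lang's theorem, $g_1=\sigma(g_2)^{-1}g_2$ with $g_2\in\cG(W)$, and $g_2q$ is fixed by $\sigma$. This proves the claim.

 By Lang's theorem for the stabiliser, the rational points of $\cG(W)q$ form a single $\cG(\Z_p)$-orbit.
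 It does not depend on the trivialisation.
 We call it the \emph{position} of the geometric point.

 \emph{Step 2: a local equation.}
 Return to general $A$.
 Fix a geometric point $s$ and a parabolic subgroup $P$ in its position.
 Now form $\cX=\cG/\cP$ and $\Sigma_m$ over $\Z_p$, take $f\in\Sigma_m$ as in Lemma~\ref{affine}, and put $Y:=\cX_f$.
 Working \'etale locally around $s$, assume that $\cE$ is trivial and $I=(\xi)$.
 The slope point at $s$ lies in $\cX(W(\kappa))$.
 The elements of $\cG_\kappa$ which move its reduction into $Y$ form a nonempty open set, and this set contains a point over a finite field $k_0$.
 We may assume that $A$ is a $W(k_0)$-algebra.
 Changing the trivialisation by an element of $\cG(W(k_0))$, we arrange that the slope point at $s$ lies in $Y(W(\kappa))$.

 For $f'\in\Sigma_{jm}$, condition (H) for the dual of $\Sigma_{jm}$ shows that
 \[
  f'_b:=\xi^{jmh}\,f'\circ b\ \in\ \Sigma_{jm}\otimes A.
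 \]
 Let $Y'\subseteq Y_A$ be the locus where $f_b/f$ is invertible.
 Over $A[1/\xi]$, the element $b$ maps $Y'$ into $Y$.
 It pulls back $f'/f^j$ to $f_b'/f_b^j$, which is regular on all of $Y'$.
 As $Y'$ is flat over $A$, it follows that $b$ extends to a morphism $\beta\colon Y'\to Y_A$.
 Consider, for $w\in Y(A)$, the equation
 \begin{equation}\label{eq-fix}
  \phi(w)\in Y'(A),\qquad w=\beta(\phi(w)).
 \end{equation}

 First let $w\in Y(W(\kappa))$ for some geometric point, and let $v$ generate $\cL^{-1}$ along $w$.
 If $w$ is fixed by $b\sigma$, then $\xi^hb\sigma(v)=av$ for a scalar $a$, and $f_b(\sigma(v))=a^mf(v)$.
 So $\sigma w$ lies in $Y'$ exactly when $a$ is a unit.
 Hence $w$ solves \eqref{eq-fix} if and only if it is the slope point.

 We apply Lemma~\ref{etale} to $R=A/J$.
 After shrinking around $s$, all slope points lie in $Y$, and \eqref{eq-fix} has a unique solution $\bar w$ modulo $J$.
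 As $J$ lies in the Jacobson radical, membership in $Y$ or $Y'$ can be tested at geometric points.
 So the Hodge-Newton reductions to $\cP$ are now exactly the solutions of \eqref{eq-fix}.

 \emph{Step 3: solving the equation.}
 Let $\cT$ be the pullback of the tangent bundle of $Y$ along $\bar w$.
 The differential of $\beta$ gives a Frobenius-linear endomorphism $\psi$ of the $A/J$-module $\cT$.
 At a geometric point with slope line $\ell$, it is the reduction of the Frobenius on a stable lattice in the tangent space
 \[
  T_\ell X\subseteq\Hom\bigl(\ell,(V_1\otimes W(\kappa)[1/p])/\ell\bigr).
 \]
 By (N), all slopes of this isocrystal are positive.
 So $\psi$ is nilpotent in each fibre.
 Hence the finitely many matrix entries of $\psi^{\dim X}$ are locally nilpotent elements of $A/J$.
 Since $\psi$ is Frobenius-linear, it is nilpotent.

 Given a solution modulo $J^i$ with $i\ge1$, its lifts to $Y(A/J^{i+1})$ form a torsor under $\cT\otimes J^i/J^{i+1}$.
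 After choosing one lift, \eqref{eq-fix} takes the form
 \[
  \epsilon-(\psi\otimes\phi)(\epsilon)=\epsilon_0.
 \]
 The operator $\psi\otimes\phi$ is nilpotent, so there is exactly one solution.
 Therefore \eqref{eq-fix} has a unique solution in $Y(A)$.
 The same holds over any further \'etale localisation.

 \emph{Step 4: gluing.}
 By Step~2, the position is locally constant on $\Spec A/J$.
 Lifting idempotents gives a decomposition of $\Spec A$, so we may assume that the position is constant.
 A Hodge-Newton reduction to $\cP$ can only exist if $P$ lies in this position.
 For such $P$, it exists and is unique \'etale locally.
 The local reductions descend modulo each $J^i$.
 The resulting compatible $\cP$-torsors come from a reduction of $\cE$ over $A$, by the Tannakian description of torsors and the corresponding fact for finite projective modules.
 Frobenius invariance can be checked on the cover, since $A$ embeds into it and $\cX$ is separated.
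\end{proof}

\begin{rmk}
 By uniqueness, the reduction commutes with maps of prisms.
 So the theorem applies to prismatic $F$-crystals with $\cG$-structure on any $p$-adic formal scheme.
 If $\Lambda$ is a representation of $\cG$ and $V'\subseteq\Lambda[1/p]$ is $P$-stable, then twisting $\Lambda\cap V'$ by the reduction gives a direct summand of $\cE(\Lambda)$, on which Frobenius restricts to an isomorphism after inverting $I$.
\end{rmk}

\subsection{\texorpdfstring{$p$}{p}-divisible groups with tensors}

Let $k$ be algebraically closed and put $K_0:=W(k)[1/p]$.
Let $\Lambda$ be a representation of $\cG$ such that $G\subseteq\GL(\Lambda[1/p])$ is the stabiliser of a family of tensors $(s_\alpha)$.
Let $H$ be a $p$-divisible group over a complete Noetherian local $W(k)$-algebra $R$ with residue field $k$.
Let $N$ be the dual of the contravariant isocrystal of $H_k$, and fix tensors $(s_{\alpha,0})$ on $N$ and a dominant cocharacter $\mu$.

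For $K|K_0$ finite and a local $W(k)$-homomorphism $\eta\colon R\to\O_K$, we have $N=D_\cris(T_pH_\eta[1/p])$.
Call $\eta$ \emph{adapted} if there is an isomorphism $\Lambda\cong T_pH_\eta$ under which the Galois group acts through $\cG(\Z_p)$, with Hodge-Tate cocharacter $\mu$, and $D_\cris(s_\alpha)=s_{\alpha,0}$.
Here $\Q_p(1)$ has weight $1$.
If an adapted point exists, then $(N,(s_{\alpha,0}))$ is an isocrystal with $G$-structure.
Let $\nu$ be its Newton point.

\begin{cor}\label{tensors}
 Suppose that the kernels of the adapted points have zero intersection, and that $(\nu,\mu)$ is Hodge-Newton decomposable for $\Theta$.
 Then there is $P\in X(\Q_p)$, and there is a tensor-preserving isomorphism $\Lambda\otimes K_0\cong N$ which carries $P$ to the slope point.
 For every $P$-stable subspace $V'\subseteq\Lambda[1/p]$, the group $H$ has a unique sub-$p$-divisible group whose special fibre has isocrystal $N':=V'\otimes K_0$.
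\end{cor}

\begin{proof}
 Let $\eta\colon R\to\O_K$ be adapted, and let $(\fS,(E))$, with $\fS=W(k)[[u]]$, be a Breuil-Kisin prism for $K$.
 Kisin's tensor functor $\fM$ attaches to each lattice in a crystalline representation a finite free $\fS$-module with Frobenius.
 It is exact on the punctured spectrum of $\fS$, it satisfies $(\fM/u\fM)[1/p]\cong D_\cris$, and the order of the pole of Frobenius along $E$ is at most the greatest Hodge-Tate weight \cite[\S3.3]{KP}.
 Applied to the representations of $\cG$, it defines a $\cG$-torsor on the punctured spectrum.
 By Ansch\"utz \cite{Ans}, every such torsor extends to $\fS$.
 We obtain a Frobenius $\cG$-torsor $\cE$ with $\cE(\Lambda)=\fM(\Lambda)$, bounded by $\mu$ and with Newton point $\nu$.

 Theorem~\ref{main-G} gives $P_\eta\in X(\Q_p)$ and a Hodge-Newton reduction of $\cE$ to its closure.
 Trivialising this reduction over $W(k)$ gives the first assertion, with $P=P_\eta$ for one chosen $\eta$.
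 The isomorphism in it is unique up to $P(K_0)$, so $N'$ does not depend on it.

 For any adapted $\eta$ we have $P_\eta=gPg^{-1}$ with $g\in G(\Q_p)$.
 Twisting $\Lambda\cap gV'$ by the reduction gives a Breuil-Kisin submodule $\fM'\subseteq\fM(\Lambda)$ which is a direct summand, with $(\fM'/u\fM')[1/p]=N'$.
 For all $p$, the functor $H'\mapsto\fM((T_pH')^\vee)$ is an anti-equivalence from $p$-divisible groups over $\O_K$ to Breuil-Kisin modules of height at most $1$, and the Frobenius twist of its reduction modulo $u$ is the contravariant Dieudonn\'e module of $H'_k$ \cite[Theorem~2.12]{KM}.
 The dual of $\fM'$ is a quotient of $\fM(\Lambda^\vee)$, so it has height at most $1$ and defines a homomorphism $H'_\eta\to H_\eta$.
 This is surjective on contravariant Dieudonn\'e modules, so $H'_\eta$ is a sub-$p$-divisible group.
 Its special fibre is the unique sub-$p$-divisible group $H'_k\subseteq H_k$ with isocrystal $N'$, which is independent of $\eta$.

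 For an Artinian local $W(k)$-algebra $C$ with residue field $k$, consider the set of maps $R\to C$ for which $H_k'$ lifts to a sub-$p$-divisible group of $H_C$.
 Such a lift is unique by rigidity, and its truncations are points of Grassmannians.
 So this subfunctor of $\mathrm{Spf}\,R$ commutes with fibre products.
 By Schlessinger's criterion it is pro-representable, and since it is a subfunctor, it is represented by a quotient $R/\mathfrak b$.
 Every adapted point factors through $R/\mathfrak b$, so $\mathfrak b=0$.
\end{proof}

For $\cG=\Res_{\O_F|\Z_p}\GL_n$ and $R=\O_K$, the corollary gives a second construction of the subgroup in \cite[Theorem~3.9]{Ma}, when $k$ is algebraically closed.
The case of reductive $\cG$ is the setting of \cite{Ho}.

\end{document}
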